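\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem*{quest*}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\BB}{\mathbf B}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Be}{\mathrm B}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
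\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}

\title{On the constants in Siegel's problem for $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GG$ be the ring of values of $G$-functions, and $\HH$ the $\Qbar$-algebra generated by $1/\pi$ and the Taylor coefficients of the Gamma function at rational points. A theorem of Fischler and Rivoal states that $\GG\subset\HH$, or else some $E$-function is not a polynomial in hypergeometric $E$-functions. Fres\'an and Jossen then established the second assertion. We show that the first one is false. From the period theorems recently announced by OpenAI, we deduce that the values of ${}_2F_1[\frac12,\frac12;1;z]$ at the odd primes are algebraically independent over $\HH$, although $\HH$ contains Euler's constant.

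Our other results do not use those theorems. We replace $\HH$ by the optimal ring, by finding all limits at infinity of polynomials in hypergeometric $E$-functions. We also prove that the $E$-function which Fischler and Rivoal attach to a value $h(\alpha)$ of a $G$-function is transcendental over the hypergeometric ones for all but finitely many $\alpha$, unless $h$ is a linear form in logarithms with rational functions as coefficients. For the polylogarithms we list all the exceptions.
\end{abstract}

\section{Introduction}

We view $\Qbar$ as a subfield of $\C$. The following two classes of series go back to Siegel.

\begin{defi}
A series $F(z)=\sum_{n\ge0}a_nz^n/n!\in\Qbar[[z]]$ is an $E$-function if it satisfies a non-zero linear differential equation over $\Qbar(z)$, and if the conjugates of $a_n$ and the common denominator of $a_0,\dots,a_n$ grow at most geometrically. The series $\sum_{n\ge0}a_nz^n$ is then a $G$-function, and the two series are said to be associated.
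\end{defi}

The basic examples are the hypergeometric $E$-functions
\begin{equation}\label{eq:hyp}
{}_pF_q[a_1,\dots,a_p;b_1,\dots,b_q;\lambda z^{r}]
=\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_p)_n}{n!\,(b_1)_n\cdots(b_q)_n}\lambda^nz^{rn},
\end{equation}
where $r=q-p+1\ge1$, $a_i\in\Q$, $b_j\in\Q\setminus\Z_{\le0}$ and $\lambda\in\Qbar$. Let $\cA$ be the $\Qbar$-algebra that they generate. It contains $z$ and the functions $e^{\lambda z}$, and it is stable under $d/dz$ and under $z\mapsto\lambda z$.

\begin{quest*}[Siegel \cite{Siegel}]
Does every $E$-function belong to $\cA$?
\end{quest*}

Gorelov \cite{Gorelov} showed that those of differential order at most $2$ do. Fischler and Rivoal \cite{FR} related the general case to the first two of the following rings.

\begin{defi}
$\GG$ is the ring of values at algebraic points of analytic continuations of $G$-functions.

$\HH$ is the $\Qbar$-algebra generated by $1/\pi$ and the $\Gamma^{(n)}(a)$, for $n\ge0$ and $a\in\Q\setminus\Z_{\le0}$.

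$\HH^+$ is the ring generated by $\HH$ and the logarithms of non-zero algebraic numbers.

$\BB$ is the $\Qbar$-algebra generated by $1/\pi$, these logarithms, the values at roots of unity of $\Li_s(z)=\sum_{n\ge1}z^n/n^s$ for integers $s\ge2$, and the values $\Be(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$ for $a,b\in\Q_{>0}$.
\end{defi}

One has $\BB\subset\GG\cap\HH^+$; see \cite[\S2.2]{FR}. The main result of \cite{FR} is an alternative.

\begin{theo*}[Fischler--Rivoal]
One at least of these assertions holds: $(i)$ $\GG\subset\HH$; $(ii)$ some $E$-function does not belong to $\cA$.
\end{theo*}

Fres\'an and Jossen \cite{FJ} proved $(ii)$, by means of an irreducible equation of order $3$. The analogous problem for $G$-functions was solved by Fres\'an, Lam and Qin \cite{FLQ}, after partial results of Dreyfus and Rivoal \cite{DR}. These works concern functions and leave $(i)$ open. Andr\'e had observed that $(i)$ contradicts the exponential period conjecture \cite[\S2.2]{FR}. That conjecture is invoked because $\HH$ contains Euler's constant $\gamma$, which is not even known to be irrational.

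Our first result refutes $(i)$. Let $\cK(z)={}_2F_1[\frac12,\frac12;1;z]$. For real $\lambda>1$ we define $\cK(\lambda)$ by continuation through the upper half-plane, and we let $\cE_\lambda$ be the elliptic curve $y^2=x(x-1)(x-\lambda)$.

\begin{theo}\label{th:values}
$(a)$ Let $\lambda_1,\dots,\lambda_m>1$ be real algebraic numbers such that the curves $\cE_{\lambda_j}$ have no complex multiplication and are pairwise non-isogenous. Then $\cK(\lambda_1),\dots,\cK(\lambda_m)$ are algebraically independent over $\HH^+$.

In particular the numbers $\cK(p)\in\GG$, for $p$ an odd prime, are algebraically independent over $\HH^+$. Hence $\GG\not\subset\HH$.

$(b)$ The number $\log(2+e^{2i\pi/5})$ is transcendental over $\HH$.
\end{theo}

The depth of Theorem \ref{th:values} lies in two results on classical periods announced by OpenAI in December 2026, together with a formalization in Lean \cite{OAI}. They have not yet been refereed. We state them in \S\ref{ssec:input} and use them as black boxes. \emph{The next three theorems do not depend on them.}

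To a $G$-function $h(z)=\sum_{k\ge0}h_kz^k$ and a number $\alpha\in\Qbar^*$, the proof in \cite{FR} attaches the $E$-function
\[
E_{h,\alpha}(z)=\sum_{n=1}^\infty\Big(\sum_{k=0}^{n-1}h_k\alpha^k\Big)\frac{z^n}{n!}.
\]
If $\alpha$ lies in the open disk of convergence of $h$, then $e^{-x}E_{h,\alpha}(x)\to h(\alpha)$ as $x\to+\infty$. Every element of $\GG$ is obtained in this way \cite[Theorem 1]{FRvalues}. We determine exactly which limits come from $\cA$.

\begin{theo}\label{th:limits}
A complex number is the limit, as $x\to+\infty$, of an element of $\cA$ if and only if it belongs to $\BB$.
\end{theo}

Thus the inclusion $(i)$ in the alternative can be replaced by the equality $\GG=\BB$. Neither $\gamma$ nor the individual values $\Gamma(a)$ are among the generators of $\BB$.

We then decide when $E_{h,\alpha}$ is a counter-example to Siegel's question, with no hypothesis on the number $h(\alpha)$. Call $h$ \emph{logarithmic} if
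\[
h(z)=r_0(z)+\sum_{j=1}^m r_j(z)\log(1-\lambda_jz),\qquad r_j\in\Qbar(z),\quad \lambda_j\in\Qbar .
\]

\begin{theo}\label{th:functions}
Let $h$ be a $G$-function.

$(a)$ If $h$ is logarithmic, then $E_{h,\alpha}\in\cA$ for every $\alpha\in\Qbar^*$.

$(b)$ Otherwise, $E_{h,\alpha}$ is transcendental over $\cA$ for all but finitely many $\alpha\in\Qbar^*$.
\end{theo}

The case $h=\Li_s$ was proposed in \cite[\S2.2]{FR} as a source of counter-examples. We settle it completely.

\begin{theo}\label{th:polylog}
Let $s\ge1$ be an integer and $\alpha\in\Qbar^*$. The $E$-function
\[
E_{\Li_s,\alpha}(z)=\sum_{n=2}^\infty\Big(\sum_{k=1}^{n-1}\frac{\alpha^k}{k^s}\Big)\frac{z^n}{n!}
\]
belongs to $\cA$ if $s=1$, or if $\alpha=-1$ and $s$ is even. In all other cases it is transcendental over $\cA$.
\end{theo}

In \S\ref{sec:comments} we comment on the rings above and on what remains open. In \S\ref{sec:asymp} we study the asymptotic expansions of the series \eqref{eq:hyp}, and we deduce Theorem \ref{th:limits} in \S\ref{sec:limits}. Theorem \ref{th:values} is proved in \S\ref{sec:values}. In \S\ref{sec:galois} we describe the unipotent radical of the differential Galois group of finitely many series \eqref{eq:hyp}. This yields Theorems \ref{th:functions} and \ref{th:polylog} in \S\ref{sec:appli}.

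\section{Comments on the theorems}\label{sec:comments}

\subsection{The role of logarithms}

For $k\ge0$, set
\[
F_k(z)=\sum_{n=1}^\infty\frac{z^n}{n^k\,n!}=z\cdot{}_{k+1}F_{k+1}[1,\dots,1;2,\dots,2;z]\in\cA .
\]
Then $F_0=e^z-1$ and $zF_{k+1}'=F_k$. The function $E=E_{\Li_s,\alpha}$ satisfies $E'-E=F_s(\alpha z)$, so an integration by parts gives
\begin{equation}\label{eq:I}
e^{-z}E_{\Li_s,\alpha}(z)=(1-e^{-z})F_s(\alpha z)+I(z),\qquad
I(z)=\int_0^zF_0(-t)F_{s-1}(\alpha t)\frac{dt}t .
\end{equation}
For $s=1$ we obtain
\[
E_{\Li_1,\alpha}(z)=e^z\big(F_1((\alpha-1)z)-F_1(-z)\big)-F_1(\alpha z)\in\cA .
\]
On the other hand $\Li_1(-e^{2i\pi/5}/2)\notin\HH$, by Theorem \ref{th:values}$(b)$. Hence the argument of \cite[\S6]{FR}, and the criterion drawn from it in \cite[\S2.2]{FR}, should be read with $\HH^+$ instead of $\HH$. The reason is that the substitution $z\mapsto\lambda z$ changes $\log z$ into $\log z+\log\lambda$ in an asymptotic expansion. The alternative itself is not affected, since $(ii)$ is true.

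\subsection{The ring $\BB$}

For $a\in\Q$, let $\langle a\rangle$ be the element of $(0,1]$ congruent to $a$ modulo $\Z$. Let $\Psi=\Gamma'/\Gamma$, and let $\zeta(k,x)$ be the Hurwitz zeta function.

\begin{lem}\label{lem:gamma}
Let $a,b\in\Q$.

$(a)$ The number $\Gamma(\langle a\rangle)\Gamma(\langle b\rangle)/\Gamma(\langle a+b\rangle)$ is a unit of $\BB$.

$(b)$ The Laurent series $e^{\gamma\varepsilon}\Gamma(a+\varepsilon)/\Gamma(\langle a\rangle)$ is a unit of $\BB((\varepsilon))$.
\end{lem}

\begin{proof}
Put $x=\langle a\rangle$ and $y=\langle b\rangle$. The number in $(a)$ is a non-zero rational multiple of $\Be(x,y)$. It is rational if $y=1$, and otherwise $\Be(x,y)\Be(x+y,1-y)=\pi/(x\sin\pi y)$.

In $(b)$ we may assume $a=x$, by the functional equation. The series is then
\[
\exp\Big((\Psi(x)+\gamma)\varepsilon+\sum_{k\ge2}\zeta(k,x)\frac{(-\varepsilon)^k}k\Big).
\]
By Gauss's formula, $\Psi(x)+\gamma$ is a $\Qbar$-linear combination of logarithms of algebraic numbers. Likewise $\zeta(k,x)$ is a $\Qbar$-linear combination of values of $\Li_k$ at roots of unity \cite[\S2.2]{FR}.
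\end{proof}

\subsection{What remains open}

A description of $\GG\cap\HH$ is suggested in \cite[\S2.2]{FR}. With all logarithms included, it reads $\GG\cap\HH^+=\BB$. Theorem \ref{th:limits} confirms that $\BB$ is the ring relevant to Siegel's question, but we do not prove this equality. It would imply that $\gamma\in\BB$ or $\gamma\notin\GG$.

We get around $\gamma$ by complex conjugation, so the numbers in Theorem \ref{th:values} are not real. For algebraic $\lambda_j\in(0,1)$ with the same hypothesis on the curves, our proof shows only that at most one of the numbers $\cK(\lambda_j)$ is algebraic over $\HH^+$.

\section{Asymptotic expansions of hypergeometric $E$-functions}\label{sec:asymp}

\subsection{The shape of the expansions}

We use asymptotic expansions in large sectors, as defined in \cite{FRateo} and \cite[\S3.1]{FR}. A function $f$ has one in the direction $\eta$ if, for large $x$ in a sector of opening $>\pi$ bisected by $\eta$, it is a finite sum $\sum_\rho e^{\rho x}f_\rho(x)$, where each $f_\rho$ is the $1$-sum of a formal series in monomials $x^{-a}(\log x)^k$. Here $k$ is bounded, and $a$ lies in $S+\N$ for a finite set $S\subset\Q$.

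Such expansions can be added, multiplied and differentiated. By Watson's theorem, $f_\rho$ vanishes if its series does.

\begin{defi}
Let $\cC$ be the set of entire functions which have, in every direction outside a finite set modulo $2\pi$, an expansion of the form
\begin{equation}\label{eq:shape}
\sum_\rho e^{\rho x}\sum_a\Gamma(\langle a\rangle)\,x^{-a}\,P_{\rho,a}(\gamma+\log x),\qquad P_{\rho,a}\in\BB[X].
\end{equation}
\end{defi}

By Lemma \ref{lem:gamma}$(a)$, $\cC$ is a $\Qbar[x]$-algebra. It is stable under $x\,d/dx$. It is also stable under $x\mapsto\lambda x$ for $\lambda\in\Qbar^*$, because $\log\lambda\in\BB$.

\begin{prop}\label{prop:asymp}
One has $\cA\subset\cC$.
\end{prop}

This refines \cite[Theorem 4]{FR}. Explicit expansions of the series \eqref{eq:hyp} have been computed by Coulomb \cite{Coulomb}. We need only their shape, and we obtain it directly.

\subsection{An integral representation}

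By the stability properties of $\cC$, it is enough to treat the non-terminating series
\[
f(x)=\sum_{n\ge0}\frac{(a_1)_n\cdots(a_p)_n}{(b_1)_n\cdots(b_N)_n}\Big(\frac xr\Big)^{rn},\qquad N=p+r .
\]
Removing the first terms and dividing by a monomial shifts all the parameters by an integer, so we may assume that they are positive. Put $a_{p+k}=k/r$ for $1\le k\le r$. Since $1/(b)_n=(1+n/b)/(b+1)_n$, we may also increase each $b_i$ by an integer. We thus assume $b_i>a_i+1$ for all $i$, so that
\[
\nu:=\sum_{i=1}^N(b_i-a_i)>N .
\]

Let $\varphi$ be the multiplicative convolution of the $N$ functions $w^{a_i}(1-w)^{b_i-a_i-1}/\Be(a_i,b_i-a_i)$ on $(0,1)$. Up to normalization it is a function studied by N\o rlund \cite{Norlund}. Its Mellin transform is
\[
R(s)=\int_0^1w^s\varphi(w)\frac{dw}w=\prod_{i=1}^N\frac{\Gamma(s+a_i)\Gamma(b_i)}{\Gamma(a_i)\Gamma(s+b_i)} .
\]
We have $f(x)=\sum_nR(n)x^{rn}/(rn)!$, and therefore
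\begin{equation}\label{eq:J}
f(x)=\sum_{\mu^r=1}J(\mu x),\qquad J(x)=\int_0^1\varphi(t^r)e^{tx}\frac{dt}t .
\end{equation}
The relation between $R(s+1)$ and $R(s)$ shows that $\varphi$ is a solution of
\begin{equation}\label{eq:ode}
\prod_{i=1}^N(\theta-a_i)\,v=w\prod_{i=1}^N(\theta+1-b_i)\,v,\qquad\theta=w\frac d{dw}.
\end{equation}
This equation is Fuchsian, with singularities $0,1,\infty$ and rational exponents. Let $T_0$ and $T_1$ be its monodromies around $0$ and $1$, with base point in $(0,1)$.

\begin{lem}\label{lem:phi}
$(a)$ Near $1$, one has $\varphi(w)\in(1-w)^{\nu-1}\BB[[1-w]]$.

$(b)$ Near $0$, $\varphi$ is a series of terms $b\,w^a(\log w)^k$ with $b\in\BB$ and $a\in\Q_{>0}$.

$(c)$ Every branch $v$ of $\varphi$ is bounded near $1$ and satisfies $(T_1-1)v\in\Qbar\varphi$.
\end{lem}

\begin{proof}
$(a)$ In the variable $\tau=-\log w$, the function $\varphi$ is an additive convolution of elements of $\tau^{b_i-a_i-1}\BB[[\tau]]$. The convolution of $\tau^{c-1}$ and $\tau^{d-1}$ is $\Be(c,d)\tau^{c+d-1}$.

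$(b)$ By \eqref{eq:ode}, $\varphi$ has such an expansion with complex coefficients. Up to rational factors, the coefficients of the terms $w^a(\log w)^k$ are those of the polar part of $R(-a+\varepsilon)$. This series lies in $\BB((\varepsilon))$ by Lemma \ref{lem:gamma}. Indeed the factors $e^{-\gamma\varepsilon}$ cancel, and the arguments of $\Gamma$ have the same sum in the numerator and in the denominator.

$(c)$ For a solution $v$ of \eqref{eq:ode}, the vector $Y=(v,\theta v,\dots,\theta^{N-1}v)$ satisfies a system with a simple pole at $1$. The residue has rank one and trace $\nu-N>0$. Hence $Y$ has a limit at $1$, unchanged by $T_1$, and the solutions with limit $0$ form a line. By $(a)$, this line is $\C\varphi$. Thus $(T_1-1)v=\ell(v)\varphi$ for a linear form $\ell$.

We now argue as in the proof of Levelt's theorem (see \cite[\S3]{BH}). Since $T_0T_1$ is a perturbation of $T_0$ of rank at most one,
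\[
\frac{\det(1-XT_0T_1)}{\det(1-XT_0)}=1-\sum_{k\ge1}\ell(T_0^k\varphi)X^k .
\]
The eigenvalues of $T_0$ and $T_0T_1$ are roots of unity, so $\ell(T_0^k\varphi)\in\Qbar$ for $k\ge1$. By the Cayley--Hamilton theorem, the $\Qbar$-span of these $T_0^k\varphi$ has finite dimension and contains $\varphi$. It is stable under $T_0$ and $T_1$, so it contains every branch of $\varphi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:asymp}}

By \eqref{eq:J} it suffices to show that $J\in\cC$. The finite singularities of $\psi(t)=\varphi(t^r)/t$ are $0$ and the $r$-th roots of unity. Choose $\eta$ such that $\delta=-e^{-i\eta}$ is not parallel to a line through two of them.

Consider the half-strip $[0,1]+\delta\R_{\ge0}$, cut along the rays $\rho+\delta\R_{\ge0}$ issued from the singularities $\rho$ in its interior. For $\arg x=\eta$, Cauchy's theorem in this domain gives
\[
J(x)=\sum_\rho\pm\,e^{\rho x}\int_0^{\delta\infty}\psi_\rho(\tau)e^{\tau x}\,d\tau .
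\]
Here $\psi_\rho(\tau)=\psi(\rho+\tau)$ for $\rho=0,1$. For the other $\rho$, the function $\psi_\rho$ is the jump of a branch of $\psi$ across the cut. By Lemma \ref{lem:phi}, each $\psi_\rho$ is near $0$ a convergent series of terms $b\,\tau^{a-1}(\log\tau)^k$, with $b\in\BB$ and $a\in\Q_{>0}$.

Moreover $\psi_\rho$ is holomorphic and of polynomial growth in a sector around the ray. So each integral is the $1$-sum, in the direction $\eta$, of the series obtained by termwise integration. Finally, for an odd integer $m$ that depends on the determinations,
\[
\int_0^{\delta\infty}\tau^{a-1}(\log\tau)^ke^{\tau x}\,d\tau
=\frac{d^k}{d\varepsilon^k}\Big(\Gamma(a+\varepsilon)\,e^{i\pi m(a+\varepsilon)}\,x^{-a-\varepsilon}\Big)_{\varepsilon=0}.
\]
By Lemma \ref{lem:gamma}$(b)$, this belongs to $\Gamma(\langle a\rangle)x^{-a}\BB[\gamma+\log x]$. \qed

\section{Limits at infinity: proof of Theorem \ref{th:limits}}\label{sec:limits}

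Let $f\in\cA$ tend to $\xi$ as $x\to+\infty$. By Proposition \ref{prop:asymp}, $f$ has an expansion \eqref{eq:shape} in a large sector that contains the positive real axis.

Suppose that $f-\xi\ne0$. Among the terms $e^{\rho x}x^{-a}(\log x)^k$ that occur in the expansion of $f-\xi$, select those for which $(\operatorname{Re}\rho,-a,k)$ is lexicographically largest. They give
\[
f(x)-\xi=e^{x\operatorname{Re}\rho}x^{-a}(\log x)^k\,\big(p(x)+o(1)\big),
\]
where $p$ is a non-zero linear combination of functions $e^{ix\operatorname{Im}\rho}$. Since $p(x)$ does not tend to $0$, this triple is smaller than $(0,0,0)$.

In all cases, then, the expansion of $f-\xi$ has no term with $\rho=0$ and $a=0$. This means that the polynomial $P_{0,0}$ is the constant $\xi$. Hence $\xi\in\BB$.

\medskip

Conversely, the limits of elements of $\cA$ form a $\Qbar$-algebra, so we only have to obtain the generators of $\BB$. For $a\in\Q_{>0}$ and $k\ge0$, put
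\begin{align*}
f_{a,k}(x)&=\int_0^1t^{a-1}(\log t)^ke^{-tx}\,dt=\frac{\partial^k}{\partial a^k}\big(\Gamma(a)x^{-a}\big)+O(e^{-x}),\\
e_a(x)&=xe^{-x}\,{}_1F_1[a;1;x]=\frac{x^a}{\Gamma(a)}\big(1+O(1/x)\big).
\end{align*}
These functions are in $\cA$, since $f_{a,k}$ is a rational multiple of ${}_{k+1}F_{k+1}[a,\dots,a;a+1,\dots,a+1;-x]$. We have
\[
f_{a,0}\,f_{b,0}\,e_{a+b}\to\Be(a,b),\qquad f_{1,0}\,e_{1/2}^2\to1/\pi .
\]

Next let $\Phi(a)=\Gamma(a)x^{-a}$ and $k\ge2$. The number $(\log\Phi)^{(k)}=(-1)^k(k-1)!\,\zeta(k,a)$ is a universal polynomial, with integer coefficients, in the quotients $\Phi^{(j)}/\Phi$. These quotients are $O((\log x)^j)$, and $e_af_{a,j}=\Phi^{(j)}/\Phi+O((\log x)^j/x)$. Hence $\zeta(k,a)$ is a limit. So is $\Li_k(\mu)=q^{-k}\sum_{n=1}^q\mu^n\zeta(k,n/q)$ when $\mu^q=1$.

Finally, $F_1(-x)-F_1(-\alpha x)$ tends to the principal value of $\log\alpha$ when $\operatorname{Re}\alpha>0$. Every logarithm of an algebraic number is an integer multiple of such a value. \qed

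\section{$G$-values outside $\HH$: proof of Theorem \ref{th:values}}\label{sec:values}

\subsection{The results on periods that we use}\label{ssec:input}

For a $1$-motive $M$ over $\Qbar$, let $P(M)$ be the field generated over $\Qbar$ by its periods, quasi-periods included. Let $\MT(M)$ be its Mumford--Tate group, and let $\PP$ be the compositum of all the fields $P(M)$. Let $\cL$ be the family of the numbers $L(s,\chi)$, where $s\ge2$ is an integer and $\chi$ is a primitive Dirichlet character with $\chi(-1)=(-1)^{s-1}$.

\begin{theo*}[OpenAI \cite{OAI}]
\leavevmode
\begin{enumerate}
\item[$(P_1)$] For every $1$-motive $M$ over $\Qbar$, the transcendence degree of $P(M)$ is $\dim\MT(M)$.
\item[$(P_2)$] The family $\cL$ is algebraically independent over $\PP$.
\end{enumerate}
\end{theo*}

We follow the account given by Xiang \cite[\S4.1, Inputs 4.2 and 4.4]{Xiang}. He and Goel \cite{Goel} applied these results to the independence of numbers which lie in $\HH$.

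\subsection{Removing Euler's constant}

Let $C\subset\Qbar^*$ be the group generated by the positive integers and the numbers $1-\mu$, for roots of unity $\mu\ne1$. Let $K$ be the field generated over $\Qbar$ by the numbers $\Be(a,b)$, $a,b\in\Q_{>0}$, and the logarithms of the elements of $C$. Define $K^+$ in the same way, with $\Qbar^*$ in place of $C$.

Up to algebraic factors, each $\Be(a,b)$ is $1$, $\pi$ or a period of the Jacobian of a Fermat curve, and these Jacobians are of CM type \cite{Gross}. In particular $K\subset K^+\subset\PP$.

\begin{lem}\label{lem:conj}
Let $\xi=(\xi_1,\dots,\xi_m)$. Assume that the $2m$ numbers $\xi_j,\bar\xi_j$ lie in $\PP$ and are algebraically independent over $K$. Then the $\xi_j$ are algebraically independent over $\HH$. The same holds with $K^+$ and $\HH^+$.
\end{lem}

\begin{proof}
By \cite[Proposition 1]{FR}, the $\Qbar$-algebra $\HH$ is generated by $\gamma$, $1/\pi$, the $\Gamma(a)$, logarithms of elements of $C$, and the $\Li_s(\mu)$ with $s\ge2$ and $\mu$ a root of unity. A power of $\Gamma(a)$ is a rational multiple of a product of Beta values. Each $\Li_s(\mu)$ is a $\Qbar$-linear combination of $\pi^s$ and of elements of $\cL$. Hence $\HH$ is algebraic over $K'(\gamma)$, where $K'=K(\cL)$.

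By $(P_2)$, the $2m$ numbers remain algebraically independent over $K'$. Suppose that the $\xi_j$ are dependent over $K'(\gamma)$. This field is stable under complex conjugation, so the $\bar\xi_j$ are dependent over it too. The transcendence degree of $K'(\gamma,\xi,\bar\xi)$ over $K'$ is then at most $1+(m-1)+(m-1)<2m$, a contradiction. The proof for $K^+$ is the same.
\end{proof}

\subsection{End of the proof}

Any finite subset of $K^+$ lies in $P(M)$ for a $1$-motive
\[
M=[\Z^n\to\mathbb G_m]\times A .
\]
Here $A\ne0$ is an abelian variety of CM type, and the basis of $\Z^n$ is sent to algebraic numbers $\alpha_1,\dots,\alpha_n$. For a finite subset of $K$, the $\alpha_i$ can be taken in $C$.

The group $\MT(M)$ is an extension of the torus $\MT(A)$ by a rational subspace of $\Q(1)^n$. An integral linear form $(k_1,\dots,k_n)$ vanishes on this subspace if and only if the Kummer extension attached to $\prod\alpha_i^{k_i}$ splits, that is, if and only if this product is a root of unity. So $\MT(M)$ is solvable, and
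\begin{equation}\label{eq:dim}
\dim\MT(M)=\dim\MT(A)+\operatorname{rank}\langle\alpha_1,\dots,\alpha_n\rangle .
\end{equation}

\emph{Proof of $(a)$.} We use Andr\'e's idea of opposing a solvable group to $\mathrm{SL}_2$ \cite[\S2.2]{FR}. Let $\cE=\prod_j\cE_{\lambda_j}$. The derived group of $\MT(\cE)$ is $\mathrm{SL}_2^m$ \cite{Imai}. The last term of the derived series of $\MT(M\times\cE)$ maps onto this group, and it maps trivially to $\MT(M)$. Hence
\[
\dim\MT(M\times\cE)\ge\dim\MT(M)+3m .
\]
By Legendre's relation, $P(M\times\cE)$ is generated over $P(M)$ by two fundamental periods and one quasi-period of each curve. By $(P_1)$, these $3m$ numbers are algebraically independent over $P(M)$. As $M$ is arbitrary, they are algebraically independent over $K^+$.

For $\lambda>1$, the numbers $\pi\cK(1/\lambda)$ and $i\pi\cK(1-1/\lambda)$ are algebraic multiples of two fundamental periods of $\cE_{1/\lambda}\simeq\cE_\lambda$. Moreover \cite[19.7.3]{DLMF}
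\[
\cK(\lambda)=\lambda^{-1/2}\big(\cK(1/\lambda)+i\,\cK(1-1/\lambda)\big).
\]
So the numbers $\cK(\lambda_j)$ and their complex conjugates lie in $\PP$ and are algebraically independent over $K^+$. Lemma \ref{lem:conj} applies.

For an odd prime $p$, the curve $\cE_p$ has $j$-invariant $2^8(p^2-p+1)^3/(p^2(p-1)^2)$. This is not an integer, so $\cE_p$ has no complex multiplication. The set of primes dividing its denominator is an isogeny invariant, and its largest element is $p$. So the curves $\cE_p$ are pairwise non-isogenous.

\medskip

\emph{Proof of $(b)$.} The number $\alpha=2+e^{2i\pi/5}$ has norm $11$, and its four conjugates generate the four primes of $\Q(e^{2i\pi/5})$ above $11$. The fractional ideal generated by an element of $C$ is Galois invariant. Hence $\alpha$ and $\bar\alpha$ are multiplicatively independent modulo $C$. By \eqref{eq:dim} and $(P_1)$, their logarithms are algebraically independent over $K$. We conclude by Lemma \ref{lem:conj}. \qed

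\section{The Galois group of hypergeometric series}\label{sec:galois}

Differential Galois theory was brought to Siegel's question in \cite{FJ}, as was the regular polygon that appears below. That paper exploits the simple factors of the Galois group. The equations of the functions $E_{h,\alpha}$ are reducible, and we shall use the unipotent radical instead. Our reference for the general theory is \cite{vdPS}.

Let $\Omega$ be the field of meromorphic functions on the Riemann surface of $\log z$. By a theorem of Andr\'e \cite[\S4]{Andre}, the minimal equation of an $E$-function has a basis of solutions holomorphic on this surface. It is regular singular at $0$, and its exponential parts at $\infty$ are of the form $e^{cz}$ with $c\in\Qbar$.

\subsection{A filtration of length three}\label{ssec:filtration}

Let $f=\sum c_nw^n$, with $w=\lambda z^r$, be a series \eqref{eq:hyp} which is not a polynomial. We count $n!=(1)_n$ among its lower Pochhammer symbols. If an upper and a lower parameter differ by an integer, the quotient of their symbols is a rational function of $n$. We remove such pairs as long as possible. If a remaining lower parameter is an integer, we replace it by $1$, at the cost of another rational factor.

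We obtain non-zero polynomials $P$ and $Q$ with rational roots such that
\[
Q(n)c_n=P(n)c_n^0,\qquad c_n^0=\frac{(a_1)_n\cdots(a_m)_n}{(b_1)_n\cdots(b_{m+r})_n},\qquad a_i-b_j\notin\Z .
\]
With $\theta=w\,d/dw$, put
\[
\cH=\prod_{j=1}^{m+r}(\theta+b_j-1)-w\prod_{i=1}^m(\theta+a_i).
\]
The series $f^0=\sum c_n^0w^n$ satisfies $\cH f^0=\prod_j(b_j-1)$ and $Q(\theta)f=P(\theta)f^0$.

Let $V$ be the space of triples $(\kappa,u,v)\in\C\times\Omega^2$ such that
\[
\cH u=\kappa,\qquad Q(\theta)v=P(\theta)u ,
\]
with the additional condition $\kappa=0$ if some $b_j$ is an integer. Then $f$ is a component of an element of $V$. Let $V'\subset V$ be defined by $\kappa=0$, and $V''\subset V'$ by $u=0$. The graded pieces are as follows.
\begin{itemize}
\item $V''=\ker Q(\theta)$ is spanned by functions $z^a(\log z)^k$ with $a\in\Q$.
\item $V/V'$ is $0$ or the space of constants.
\item $V'/V''=\ker\cH$.
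\end{itemize}

The operator $\cH$ is irreducible over $\C(w)$ \cite[Corollary 3.2.1]{Katz}. By Clifford's theorem, $\ker\cH$ is a semisimple representation of its Galois group over $\C(z)$. Its exponential parts at $\infty$ are $1$, with multiplicity $m$, and the $r$ functions $e^{\rho z}$ with $\rho^r=r^r\lambda$, each with multiplicity one.

\subsection{The unipotent radical}

Take finitely many spaces $V_i$ as above. Let $W\subset\Omega$ be either $0$ or the solution space of the minimal equation of an $E$-function. Let $L\subset\Omega$ be the Picard--Vessiot extension of $\C(z)$ generated by $\log z$, by $W$ and by the components of the $V_i$. Let $G$ be its Galois group. The Lie algebra $\fg$ of $G$ acts on $L$ by derivations that commute with $d/dz$.

Let $T\subset G$ be the exponential torus at $\infty$. We identify its characters with complex numbers, so that $e^{cz}$ has \emph{weight} $c$. The weights of a solution space are then given by its exponential parts. Let $\Sigma$ be the set of weights of $W$, and put $\Delta=\{0\}\cup(\Sigma-\Sigma)$.

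Let $\fu$ be the Lie algebra of the unipotent radical of $G$, and put
\[
\fn=\{X\in\fu:\ X\log z=0\}.
\]
This is a $G$-stable ideal, and $T$ acts trivially on $\fu/\fn$. So every element of $\fu$ of non-zero weight lies in $\fn$.

\begin{prop}\label{prop:radical}
$(a)$ All the weights of $[\fn,\fn]$ belong to $\Delta$.

$(b)$ If a composition factor of the $G$-module $\fn$ has dimension at least $2$ and no weight in $\Delta$, then the sum of its weights is $0$.
\end{prop}

\begin{proof}
The $G$-module $\fn$ embeds in $\End(W)\oplus\bigoplus_i\End(V_i)$, and the weights of $\End(W)$ lie in $\Delta$. Since $\fu$ acts trivially on semisimple modules, \S\ref{ssec:filtration} gives
\begin{equation}\label{eq:steps}
\fn V_i\subset V_i',\qquad\fn V_i'\subset V_i'',\qquad\fn V_i''=0 .
\end{equation}
Thus $[\fn,\fn]$ acts on $V_i$ through $\Hom(V_i/V_i',V_i'')$, which has weight $0$. This proves $(a)$.

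The composition factors of $V_i''$ and $V_i/V_i'$ are lines of weight $0$. By \eqref{eq:steps}, a factor as in $(b)$ is therefore a simple submodule $S$ of some $\ker\cH$, up to duality and a twist of weight $0$.

The weights of $S$ are distinct vertices of a regular $r$-gon centered at $0$. Let $\rho$ and $\mu\rho$ be two of them, with $\mu^r=1$ and $\mu\ne1$. The substitution $z\mapsto\mu z$ preserves $\C(z)$ and $\ker\cH$, so it maps $S$ to a simple submodule. That submodule shares with $S$ the weight $\mu\rho$, which has multiplicity one, so it equals $S$. Hence the set of weights of $S$ is stable under multiplication by $\mu$, and its sum is $0$.
\end{proof}

\section{Application to Siegel's problem}\label{sec:appli}

We shall use the following standard fact: if $y\in\Omega$ is algebraic over $L$ and $y'\in L$, then $y\in L$.

\subsection{Proof of Theorem \ref{th:functions}$(a)$}

The $E$-function $E_{h,\alpha}$ is associated with $zh(\alpha z)/(1-z)$, which is logarithmic if $h$ is. For a Laurent series $u=\sum u_nz^n$, put $u^\flat=\sum_{n\ge0}u_nz^n/n!$. If $u\in\Qbar(z)$, then $u^\flat$ is an exponential polynomial. It therefore suffices to show that $(R(z)\log(1-\lambda z))^\flat\in\cA$ for $R\in\Qbar(z)$ and $\lambda\in\Qbar$.

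By partial fractions, we may assume that $R=z^k$ with $k\in\Z$, or that $R=z^k/(1-\mu z)^{k+1}$ with $k\ge0$ and $\mu\in\Qbar^*$. In the first case the result is a monomial times a series \eqref{eq:hyp}. For the second case we use the identity, valid for power series,
\[
\Big(\frac1{1-\mu z}\,u\Big(\frac z{1-\mu z}\Big)\Big)^\flat=e^{\mu z}u^\flat .
\]
With $u=z^k\big(\log(1-(\lambda-\mu)z)-\log(1+\mu z)\big)$, it reduces the second case to the first. \qed

\subsection{Proof of Theorem \ref{th:functions}$(b)$}

Let $F$ be the $E$-function associated with $h$, and let $W$ be the solution space of its minimal equation. This defines $\Sigma$ and $\Delta$. Put $\beta=1/\alpha$ and $y(z)=\alpha E_{h,\alpha}(\beta z)$. Then
\[
\nabla y=F,\qquad y(0)=0,\qquad\text{where }\nabla=\frac d{dz}-\beta .
\]
Excluding finitely many $\alpha$, we assume that
\begin{itemize}
\item $\beta\notin\Sigma+\Delta$;
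\item $\beta$ is not the mean of the weights of a composition factor of $W$.
\end{itemize}
Suppose that $E_{h,\alpha}$ is algebraic over $\cA$. Then $y$ is algebraic over a field $L$ as in \S\ref{sec:galois}, which we choose to contain $e^{\beta z}$. Since $(e^{-\beta z}y)'\in L$, we have $y\in L$.

\medskip

\emph{Step 1: the extension defined by $y$.} Let $\widetilde W=\{v\in\Omega:\nabla v\in W\}$. The conjugates of $F$ under $G$ span $W$, so $\widetilde W\subset L$. Since $\beta\notin\Sigma$, there is a $T$-stable decomposition $\widetilde W=\C e^{\beta z}\oplus W_1$, and $\nabla$ identifies $W_1$ with $W$.

The image $\bar\fg$ of $\fg$ in $\End(\widetilde W)$ consists of block triangular matrices. The diagonal blocks have weights in $\Delta$, and the other block has weights in $\beta-\Sigma$. These two sets are disjoint. So $\bar\fg$ is the direct sum of its block diagonal part and of
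\[
\fr=\bar\fg\cap\Hom(W,\C e^{\beta z}).
\]

The group $1+\fr$ is a normal unipotent subgroup of the image of $G$. Hence $\fr$ lies in the image of $\fu$, and even in the image of $\fn$ because its weights are non-zero. By Proposition \ref{prop:radical}$(a)$, the weights of $[\fn,\fr]\subset\fr$ lie in $\Delta$. Thus $[\fn,\fr]=0$. By Proposition \ref{prop:radical}$(b)$ and our second assumption on $\beta$, all the composition factors of $\fr$ are lines.

Let $W_0=\{v\in W_1:\fr v=0\}$. It is the largest $\fg$-stable subspace of $\widetilde W$ that does not contain $e^{\beta z}$, so it is $G$-stable. The $G$-module
\[
U=W/\nabla W_0\simeq\Hom(\fr,\C e^{\beta z})
\]
is triangularizable, and $\fn$ acts trivially on it. So $T$ centralizes the unipotent radical of the image of $G$ in $\mathrm{GL}(U)$.

For $\sigma\in G$ and $t\in T$, we therefore have $\sigma t\sigma^{-1}=ut$ on $U$, where $u$ is unipotent and commutes with $t$. The left-hand side is semisimple, so $u=1$. We conclude that \emph{the weight spaces of $U$ are $G$-stable}.

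\medskip

\emph{Step 2: an identity of Liouville type.} The inverse of $\nabla:W_0\to\nabla W_0$ is given by a unique differential operator $D$ over $L$ of order $<\dim W_0$. By uniqueness $D$ is fixed by $G$, so its coefficients lie in $\C(z)$.

The $G$-equivariant map $\phi=1-\nabla D:W\to L$ factors through $U$. Decompose $\phi(F)$ according to the weights of $\phi(W)$:
\[
\phi(F)=\sum_{c\in\Sigma}r_c(z)e^{cz}.
\]
The function $\phi(F)$ is single-valued, and the monodromy around $0$ belongs to $G$. By Step 1, each $r_c$ is single-valued. It also satisfies an equation which is regular singular at $0$ and, having only the weight $0$, at $\infty$. Hence $r_c\in\C(z)$.

Since $\phi(W)\subset\nabla\Omega$, the function $r_ce^{(c-\beta)z}$ has a primitive in $\Omega$. It has therefore no residue outside $0$. As $c\ne\beta$, integration by parts gives $s_c\in\C(z)$ and $\kappa_c\in\C$ such that
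\[
r_ce^{cz}=\nabla(s_ce^{cz})+\kappa_c\frac{e^{cz}}z .
\]
Put $v=DF+\sum_cs_ce^{cz}$. Then
\begin{equation}\label{eq:liouville}
\nabla(y-v)=\frac1z\sum_{c\in\Sigma}\kappa_ce^{cz}.
\end{equation}
The function $y-v$ is meromorphic on $\C$, which forces $\sum_c\kappa_c=0$. It follows that $y-v$ is entire of exponential type, and hence so is $v$.

\medskip

\emph{Step 3: the Laplace transform.} The function $v$ is annihilated by an operator $\sum_{j\le d}z^jA_j(d/dz)$, with polynomials $A_j$ and $A_d\ne0$, whose exponential parts at $\infty$ are among the $e^{cz}$, $c\in\Sigma$. The Newton polygon at $\infty$ shows that the roots of $A_d$ lie in $\Sigma$.

The Laplace transform $\widehat v(x)$ satisfies a linear differential equation with leading coefficient $\pm A_d(x)$ and polynomial right-hand side. So it can be continued along every path in $\C\setminus\Sigma$. The same holds for $g(x)=\widehat F(x)=h(1/x)/x$. Transforming \eqref{eq:liouville}, we get
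\begin{equation}\label{eq:laplace}
g(x)+v(0)+\sum_{c\in\Sigma}\kappa_c\log(x-c)=(x-\beta)\,\widehat v(x).
\end{equation}

Let $Z$ be the space spanned by the functions $(\sigma-1)(\tau-1)g$, for $\sigma,\tau\in\pi_1(\C\setminus\Sigma)$. It has finite dimension, is stable under monodromy, and depends only on $h$. The operators $(\sigma-1)(\tau-1)$ annihilate constants and logarithms. So by \eqref{eq:laplace}, every element of $Z$ vanishes at $\beta$.

By the theorems of Chudnovsky and Katz (see \cite[\S3]{Andre}), $g$ satisfies a Fuchsian equation, so its branches have moderate growth. Suppose that $Z=0$. Then the variation of $g$ around each $c\in\Sigma$ is a rational function $2i\pi R_c$, and $g-\sum_cR_c\log(x-c)$ is rational. Also $\sum_cR_c=0$, because $g$ is holomorphic at $\infty$. Thus $h$ is a $\C(z)$-linear combination of $1$ and the $\log(1-cz)$. All these series have algebraic coefficients, so $h$ is logarithmic, contrary to our hypothesis.

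Hence $Z\ne0$. The Wronskian of a basis of $Z$ has moderate growth and is multiplied by constants under monodromy. It is therefore a non-zero polynomial times a product of powers of the $x-c$, $c\in\Sigma$. It vanishes at $\beta$, which leaves only finitely many possibilities for $\alpha$. \qed

\subsection{Proof of Theorem \ref{th:polylog}}

The case $s=1$ was treated in \S\ref{sec:comments}, so let $s\ge2$. By \eqref{eq:I} we may study $I$ instead of $E_{\Li_s,\alpha}$. Put $\theta=z\,d/dz$, $u_k=F_k(\alpha z)$ and $v_k=F_k(-z)$. Then $\theta I=v_0u_{s-1}$.

If $\alpha=-1$ and $s$ is even, applying $\theta$ to both sides shows that
\[
I=\frac12\sum_{k=1}^{s-1}(-1)^{k-1}v_kv_{s-k}\in\cA .
\]

In the other cases, suppose that $I$ is algebraic over $\cA$. Then $I$ lies in a field $L$ as in \S\ref{sec:galois}, with $W=0$, that contains $u_k$ and $v_k$ for $k<s$. By Proposition \ref{prop:radical}$(a)$, the only weight of $[\fn,\fn]$ is $0$.

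\medskip

\emph{The action of $\fn$.} Let $\Pi$ be the space of polynomials in $\log z$ of degree at most $s-2$. An element $X\in\fn$ annihilates $\log z$, $u_0$ and $v_0$. So $P_X=Xu_{s-1}$ and $Q_X=Xv_{s-1}$ belong to $\Pi$. From $\theta(XI)=v_0P_X$ we get
\[
XI=\sum_{j=0}^{s-2}(-1)^jv_{j+1}\,\theta^jP_X+\text{constant}.
\]
Hence, for $X,Y\in\fn$,
\begin{equation}\label{eq:bracket}
[Y,X]I=(Q_Y,P_X)-(Q_X,P_Y),\qquad (Q,P):=\sum_{j=0}^{s-2}(-1)^j\,\theta^{s-2-j}Q\cdot\theta^jP .
\end{equation}
This bilinear form on $\Pi$ takes constant values. It is non-degenerate, and it is alternating when $s$ is odd.

We claim that $X\mapsto P_X$ maps $\fn$ onto $\Pi$. The plane spanned by $1$ and $u_1+\log z$ is $G$-stable. It is not semisimple, because $e^{\alpha z}/z$ has no primitive in $\C(z)e^{\alpha z}$. So some $X\in\fu$ of weight $-\alpha$ acts on it non-trivially. Then $X\in\fn$ and $Xu_1\ne0$, so $P_X$ has degree $s-2$. The image of $X\mapsto P_X$ is stable under the monodromy $\log z\mapsto\log z+2i\pi$, and the claim follows. In the same way, $Y\mapsto Q_Y$ maps $\fn$ onto $\Pi$.

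\medskip

\emph{The case $\alpha=-1$, $s$ odd.} Here $P_X=Q_X$ depends only on the component of weight $1$ of $X$. By \eqref{eq:bracket}, there are $X,Y\in\fn$ of weight $1$ with $[Y,X]\ne0$. This bracket has weight $2$, a contradiction.

\medskip

\emph{The case $\alpha\ne-1$.} Let $G_0\supset T$ be a Levi subgroup of $G$ \cite{Mostow}. Being reductive, it fixes $\log z$. Let $\chi_c$ be the character by which $G_0$ acts on $e^{cz}$.

Modulo polynomials in $\log z$, the group $G_0$ acts on $u_{s-1}$ by $\chi_\alpha$ and on $v_{s-1}$ by $\chi_{-1}$. So $P_X$ depends only on the $\chi_{-\alpha}$-isotypic component of $X$, and $Q_Y$ only on the $\chi_1$-isotypic component of $Y$. Choose $X$ and $Y$ in these two components with $(Q_Y,P_X)\ne0$. Then $Q_X=P_Y=0$, so $[Y,X]\ne0$. This bracket has weight $1-\alpha$, which is a contradiction unless $\alpha=1$.

Assume finally that $\alpha=1$. The bracket acts non-trivially on some $V_i$. By \eqref{eq:steps} we have $V_i\ne V_i'$, and $X$ or $Y$ maps the trivial module $V_i/V_i'$ onto a line in $V_i'/V_i''=\ker\cH$. The group $G_0$ acts on this line by $\chi_{\pm1}$, and the unipotent radical acts trivially. So the line is spanned by $R(z)e^{\pm z}$ for some $R\in\C(z)$.

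Now $\sum_{\mu^r=1}R(\mu z)e^{\pm\mu z}$ is a non-zero solution of $\cH$, and it is a meromorphic function of $w$ at $0$. Hence one of the exponents $1-b_j$ is an integer. By the definition of $V_i$ in \S\ref{ssec:filtration}, this gives $V_i=V_i'$, a contradiction. \qed

\noindent Keywords: $E$-functions, $G$-values, hypergeometric series, periods, differential Galois groups.

\medskip

\noindent MSC 2020: 11J91 (Primary); 11J85, 33C20, 34M15 (Secondary).

\end{document}
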